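\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\dw}{\mathrm{dw}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Non-focusing characteristics and nonlinear Landau damping\\[1mm] in generalized hydrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.6cm}

\noindent The geometric formulation of generalized hydrodynamics (GHD) reduces its initial value problem to nonlinear integral equations. Their solution is known to exist and to be unique, but it is implicit. We determine it at large times for a class of models containing the repulsive Lieb-Liniger gas, at any coupling and arbitrarily far from equilibrium. The key fact is geometric: the characteristics through a space-time point never refocus, and in the dressed metric they spread at least as fast as free trajectories. On the line, it follows that periodic, random and step-like states all relax, on every ray, to the domain-wall solution built from their spatial averages. On a ring we obtain nonlinear Landau damping without a smallness condition. Densities and currents relax at the optimal rate $t^{-r}$ for data with $r$ rapidity derivatives, and exponentially for analytic data. We also prove that the original iterative method for the integral equations converges for all data of bounded variation. For localized Lipschitz data its error after $j$ steps is of order $C^j/j!$, uniformly in time.

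\section{Introduction}

Integrable many-body systems in one dimension are described at the Euler scale by generalized hydrodynamics (GHD) \cite{CDY,BCDF}. Doyon, Spohn and Yoshimura \cite{DSY} showed that a state-dependent change of metric turns GHD into free motion, extending the contraction of hard rods to points \cite{BDS}. They deduced integral equations for the initial value problem, in which time is a parameter, and observed numerically that a few iterations solve them. They left open the uniqueness of the solution and the approach to stationary states. Another quadrature was found in \cite{BVKM}.

H\"ubner and Doyon \cite{HD1,HD2} recast these equations as a contraction at each space-time point. They proved global existence, uniqueness and absence of shocks, as well as geometric convergence of their own iteration. A related fixed-point equation enters the hydrodynamic limit of the Toda lattice \cite{AN}. These works control the solution at finite times. Relaxation by dephasing is widely expected, and a heuristic argument that GHD is invariant under coarse graining is given in \cite{CDDKY}. We know of no proof of relaxation for the nonlinear Lieb-Liniger equation, and of no convergence proof for the scheme of \cite{DSY}.

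This paper has two aims. The first is to solve the integral equations at large times. We prove that characteristics do not focus, and use this to write the local state as an explicit average of the initial state along a curve (Theorem \ref{tfan}). The formula gives a $1/t$ dispersive estimate. It also gives convergence to the domain-wall solution for a broad class of non-decaying data (Theorem \ref{tline}). On a ring, every solution is asymptotic to free streaming, the correspondence is a bijection, and observables relax at sharp rates (Theorems \ref{tring} and \ref{trate}). This is the analogue of nonlinear Landau damping. For the Vlasov-Poisson equation, the theorem of Mouhot and Villani \cite{MV} concerns small, very smooth perturbations of a stable equilibrium, and echoes obstruct its extension to Sobolev spaces \cite{Be}. Here there is no smallness or stability condition, and no regularity in space is needed. The second aim is to prove that the iteration of \cite{DSY} converges (Theorem \ref{titer}). The factorial rate we find is asymptotically faster than the geometric rate proved in \cite{HD1,HD2}.

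Section \ref{so} fixes the setting and recalls the integral equations. Section \ref{sg} studies the geometry of characteristics. Section \ref{sl} treats large times, Section \ref{si} treats the iteration, and Section \ref{sc} concludes. Appendix \ref{sa} proves the known well-posedness result in the form that we use.

\section{Overview of generalized hydrodynamics}\label{so}

We take one Galilean species of unit mass, with rapidity $\theta\in\R$ and differential scattering phase $\varphi(\theta-\alpha)$. We write $T=\varphi/2\pi$, both for the function and for convolution with it in $\theta$. We assume that $T$ is smooth, even, non-negative and non-increasing on $[0,\infty)$, and that $(1+\theta^2)T^{(j)}(\theta)$ is bounded for every $j\ge0$. We fix a Borel function $N(\theta)\ge0$, bounded and decaying faster than any power, such that
\begin{equation}\label{kappa}
\kappa=\sup_\theta\,(TN)(\theta)<1,\qquad\text{and we set}\quad S=(1-\kappa)^{-1}.
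\end{equation}
A \emph{state} is a Borel occupation function with $0\le n(\theta)\le N(\theta)$.

Condition \eqref{kappa} is that of \cite{HD2}. The repulsive Lieb-Liniger gas has $T(\theta)=c/[\pi(\theta^2+c^2)]$, which is positive with integral one. Hence \eqref{kappa} holds for every rapidly decaying $N\le1$. Since $n\le1$ is the Pauli constraint, \eqref{kappa} puts no restriction on the coupling $c>0$, the density or the size of the inhomogeneity.

Constants $C$ may depend on $T$, $N$, the observable and the initial data, but never on $x$ or $t$. We call a function of $\theta$ \emph{regular} if it is smooth and each derivative, including the zeroth, is bounded by such a constant. If $|w|\le C(1+|\theta|)^mN$, then $Tw$ and $\theta\,Tw$ are regular.

The dressing of a polynomially bounded function $f$ is the solution of $f^\dr_{[n]}=f+T(nf^\dr_{[n]})$. It exists and is unique, because $Tn$ has norm at most $\kappa$ on bounded functions. We set
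\begin{equation}
s=1^\dr_{[n]},\qquad \rho=ns,\qquad v=\theta^\dr_{[n]}/s .
\end{equation}
In the usual notation $s=2\pi\rho_{\rm s}$, $\rho=2\pi\rho_{\rm p}$ and $v=v^{\rm eff}$. One has
\begin{equation}\label{sv}
s=1+T\rho\in[1,S],\qquad sv=\theta+T(\rho v).
\end{equation}
The functions $s$, $f^\dr_{[n]}-f$ and $v-\theta$ are regular, uniformly in the state.

An \emph{observable} is a functional $O[n]=\int f\,n\,g^\dr_{[n]}\,\dd\theta$, where $f$ is smooth with polynomially bounded derivatives and $g=1$ or $g=\theta$. Up to a factor $2\pi$, these are the densities and currents of the conserved charges. The symmetry of $T$ gives, for any two states,
\begin{equation}\label{diff}
O[n]-O[\tilde n]=\int f^\dr_{[n]}\,g^\dr_{[\tilde n]}\,(n-\tilde n)\,\dd\theta .
\end{equation}
By the Arzel\`a-Ascoli theorem, the weights $f^\dr_{[n]}g^\dr_{[\tilde n]}$ form a relatively compact subset of $L^1(N\dd\theta)$ as $n$ and $\tilde n$ vary.

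The GHD equation is
\begin{equation}\label{ghd}
\p_t\rho+\p_x(v\rho)=0,\qquad x\in\R,\ t\ge0 .
\end{equation}
A solution is a Borel family of states $n(x,t;\cdot)$ satisfying \eqref{ghd} and the initial condition weakly, for almost every $\theta$. Let $n^0(y;\theta)$ be any Borel family of initial states, with densities $\rho^0$ and $s^0$. Define
\begin{equation}
H(y;\theta)=\int_0^y\rho^0(y';\theta)\,\dd y',\qquad Q(y;\theta)=y+TH(y)=\int_0^y s^0(y';\theta)\,\dd y' .
\end{equation}
Thus $Q$ is the length in the metric of \cite{DSY}. In this coordinate the initial state is $\hat n(Q(y;\theta);\theta)=n^0(y;\theta)$. Its primitive $\hat h(z;\theta)=\int_0^z\hat n(z';\theta)\dd z'$ satisfies $\hat h(Q)=H$. We often omit the argument $\theta$.

\begin{proposition}[\cite{DSY,HD1,HD2}]\label{pwp}
For each $(x,t)$ the equation
\begin{equation}\label{fix}
q(\theta)=x-\theta t+\int T(\theta-\alpha)\,\hat h(q(\alpha);\alpha)\,\dd\alpha
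\end{equation}
has exactly one solution $q=q(x,t;\cdot)$ with $q+\theta t$ bounded, and $q(x,0)=Q(x)$. Up to null sets, the unique solution of \eqref{ghd} is
\begin{equation}\label{sol}
n(x,t;\theta)=\hat n(q(x,t;\theta);\theta)=n^0(u(x,t;\theta);\theta),\qquad Q(u;\theta)=q(x,t;\theta).
\end{equation}
It satisfies $\p_xq=s$ for each $t$, and $\p_tq=-sv$. Conversely, any Borel $\hat h$ that is Lipschitz in $z$, with $0\le\hat n=\p_z\hat h\le N$ and $|\hat h(0)|\le CN$, gives a solution $n=\hat n(q)$ through \eqref{fix}.
\end{proposition}

We use \eqref{sol} to define $n$ at every point. Suppose, as in \cite{DSY}, that the state equals $n^-$ to the left of some $x_0$ up to time $t$. Then $q(x_0,t)=Q(x_0)-v^-t$ with $v^-=\theta^\dr_{[n^-]}$, and the equation for $u$ takes its original form
\begin{equation}\label{dsy}
\int_{x_0}^{u(x,t;\theta)}s^0(y;\theta)\,\dd y+v^-(\theta)\,t=\int_{x_0}^x s(y,t;\theta)\,\dd y .
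\end{equation}

\section{Geometry of characteristics}\label{sg}

The point $u(x,t;\theta)$ is the origin of the characteristic of rapidity $\theta$ that reaches $x$ at time $t$. Free particles have $u=x-\theta t$, and they dephase because this is monotone in $\theta$. We show that no inhomogeneous background destroys this property.

\subsection{Reduction to a homogeneous state}

Any two space-time points are related as if the gas were homogeneous.

\begin{lemma}\label{lchord}
For any $(x,t)$ and $(x',t')$ there is a state $n_*$ such that, for all $\theta$,
\begin{equation}\label{chord}
q(x,t;\theta)-q(x',t';\theta)=s_*(\theta)\,\big[x-x'-(t-t')\,v_*(\theta)\big].
\end{equation}
Here $s_*$ and $v_*$ are the state density and effective velocity of $n_*$.
\end{lemma}

\begin{proof}
Let $w$ be the left side. Let $n_*(\theta)$ be the average of $\hat n(\cdot;\theta)$ between the two values of $q$, or zero if they coincide. Subtracting the two copies of \eqref{fix} gives $w=x-x'-\theta(t-t')+T(n_*w)$. This is a dressing equation, and \eqref{chord} is its solution.
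\end{proof}

In a homogeneous state the effective velocity is increasing, as shown in the supplementary material of \cite{DYC}. We need a quantitative form, and include a proof.

\begin{lemma}\label{lmono}
In every state, $1\le s(\theta)\,v'(\theta)\le C$.
\end{lemma}

\begin{proof}
On functions $w$ with $w-\theta$ bounded, consider
\[
\Phi w=S^{-1}\big[\theta+(S-s)w+T(\rho w)\big].
\]
The coefficients of $w$ are non-negative, with total $(S-s+T\rho)/S=\kappa$. So $\Phi$ is a contraction in the supremum distance, and by \eqref{sv} its fixed point is $v$. For $w$ of class $C^1$,
\[
S(\Phi w)'(\theta)=1+(S-s)w'(\theta)+\int T'(\theta-\alpha)\rho(\alpha)\,[w(\alpha)-w(\theta)]\,\dd\alpha .
\]
The factor $T'(\theta-\alpha)$ has the sign of $\alpha-\theta$, so $\Phi$ preserves non-decreasing functions. Iterating from $w=\theta$ shows that $v$ is non-decreasing. The same identity with $w=v$ then gives $sv'\ge1$. The upper bound holds because $v-\theta$ is regular.
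\end{proof}

\subsection{The fan of characteristics}

Fix $x$ and $t>0$, and put $\Gamma(y;\theta)=Q(y;\theta)-q(x,t;\theta)$.

\begin{theorem}\label{tfan}
The map $\theta\mapsto u(x,t;\theta)$ is a decreasing bi-Lipschitz bijection of $\R$. Let $\Theta(y)$ be its inverse and $D(y)=(\p_\theta\Gamma)(y;\Theta(y))$. Then
\begin{equation}\label{twist}
t\le D(y)\le Ct,\qquad \Theta'(y)=-\frac{s^0(y;\Theta(y))}{D(y)}\quad\text{for a.e. }y .
\end{equation}
Consequently, for every $a\in L^1(N\dd\theta)$,
\begin{equation}\label{fan}
\int a(\theta)\,n(x,t;\theta)\,\dd\theta=\int a(\Theta(y))\,\rho^0(y;\Theta(y))\,\frac{\dd y}{D(y)} .
\end{equation}
\end{theorem}

\begin{proof}
Fix $y$ and apply Lemma \ref{lchord} to $(y,0)$ and $(x,t)$:
\begin{equation}\label{gam}
\Gamma(y;\theta)=s_*(\theta)\,[\,y-x+t\,v_*(\theta)\,].
\end{equation}
The state $n_*$ depends on $y$, but one state serves for all $\theta$. By Lemma \ref{lmono}, $\Gamma(y;\cdot)$ has exactly one zero $\Theta(y)$. It is positive precisely for $\theta>\Theta(y)$, and its slope at the zero is $ts_*v_*'\in[t,Ct]$.

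On the other hand, $\Gamma(y;\theta)$ has the sign of $y-u(x,t;\theta)$. Hence $u$ is a strictly decreasing bijection with continuous inverse $\Theta$.

The function $\p_\theta\Gamma$ is jointly continuous, and $s^0$ is Lipschitz in $\theta$ uniformly in $y$. As $y'\to y$, the identity $\Gamma(y';\Theta(y'))=\Gamma(y;\Theta(y))$ therefore gives
\[
\big(D(y)+o(1)\big)\big(\Theta(y')-\Theta(y)\big)=-\int_y^{y'}s^0(z;\Theta(z))\,\dd z+o(|y'-y|).
\]
So at every point the limiting difference quotients of $\Theta$ lie in $[-S/t,-1/(Ct)]$, and $\Theta$ is bi-Lipschitz. At Lebesgue points of the integrand we obtain \eqref{twist}. Substituting $\theta=\Theta(y)$ in \eqref{sol} gives \eqref{fan}.
\end{proof}

Equation \eqref{twist} says that $s^0|\p_\theta u|\ge t$, with equality for free particles. The same substitution shows that, for any homogeneous state $n^-$,
\begin{equation}\label{disp}
\sup_x\int|n(x,t;\theta)-n^-(\theta)|\,\dd\theta\le\frac1t\int\sup_\theta\,s^0(y;\theta)\,|n^0(y;\theta)-n^-(\theta)|\,\dd y .
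\end{equation}
This is the dispersive estimate of free transport \cite{BD}, with the same constant. In particular, a bump of any height, released on any background, decays at least as fast as $1/t$.

\section{The integral equations at large times}\label{sl}

\subsection{Approach to stationary states on the line}

A bounded function $b(y;\theta)$ \emph{has means} $b^\pm(\theta)$ if $Y^{-1}\int_0^Yb(y;\theta)\dd y\to b^\pm(\theta)$ as $Y\to\pm\infty$. We call the initial state \emph{averageable} if, for every $\varepsilon>0$, there are bounded measurable functions $b_1\le\rho^0\le b_2$ such that
\begin{itemize}
\item $b_1$ and $b_2$ are uniformly continuous in $\theta$, uniformly in $y$;
\item they have means for every $\theta$, and $\int_{|\theta|<1/\varepsilon}(b_2^\pm-b_1^\pm)\,\dd\theta<\varepsilon$.
\end{itemize}
Then $\rho^0$ has means $\rho^\pm(\theta)$ for almost every $\theta$. Averaging the inequality $\rho^0\le N(1+T\rho^0)$ shows that $n^\pm=\rho^\pm/(1+T\rho^\pm)$ are states. In general they differ from the means of $n^0$.

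The condition is mild. It holds if $\rho^0$ has means and is itself uniformly continuous in $\theta$, uniformly in $y$. It also holds if, on each half-line, $\rho^0$ is periodic or is a typical sample of a stationary ergodic process, and each $n^0(y;\cdot)$ is continuous almost everywhere. This case includes Fermi seas. To check it, take $b_2=\sup_\alpha[\rho^0(y;\alpha)-M|\theta-\alpha|]$ and the analogous $b_1$, apply the ergodic theorem, and let $M\to\infty$. Changes on a bounded interval of $y$ have no effect.

Let $n^\dw(\xi;\theta)$ be the solution at $(x,t)=(\xi,1)$ with initial state $n^-$ for $y<0$ and $n^+$ for $y\ge0$. For these data, the state $n_*$ in \eqref{gam} at $y=0$ is $n^\dw(\xi)$ itself. Hence $n^\dw$ equals $n^-$ for $\theta>\theta_*$ and $n^+$ for $\theta<\theta_*$, where its effective velocity at $\theta_*$ is $\xi$. This is the domain-wall solution of \cite{CDY,BCDF}.

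\begin{theorem}\label{tline}
Let the initial state be averageable, and let $t_j\to\infty$ and $x_j/t_j\to\xi$. Then $n(x_j,t_j;\cdot)\to n^\dw(\xi;\cdot)$ weakly in $L^1(\R)$, and
\[
O[n(x_j,t_j)]\to O[n^\dw(\xi)]
\]
for every observable. No averaging over space or time is needed.
\end{theorem}

\begin{proof}
By scale invariance, $n(x_j,t_j)$ is the solution at $(\xi_j,1)$, with $\xi_j=x_j/t_j$, for the data $n^0(t_jy;\theta)$. We label the quantities attached to these data and this point by $j$. Those attached to the domain wall and $(\xi,1)$ are labelled by $\infty$.

We first show that the fans converge. For almost every $\alpha$ we have $H_j(y;\alpha)=H(t_jy;\alpha)/t_j\to H_\infty(y;\alpha)$ for all $y$. Thus $Q_j\to Q_\infty$ pointwise. The slopes of $Q_j$ lie in $[1,S]$, so also $\hat h_j(z;\alpha)\to\hat h_\infty(z;\alpha)$ for all $z$ and almost every $\alpha$. Subtracting the equations \eqref{fix} gives
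\[
(1-\kappa)\|q_j-q_\infty\|_\infty\le|\xi_j-\xi|+T(0)\int\big|(\hat h_j-\hat h_\infty)(q_\infty(\alpha);\alpha)\big|\,\dd\alpha .
\]
The right side tends to zero by dominated convergence. Hence $\hat h_j(q_j)\to\hat h_\infty(q_\infty)$ in $L^1(\dd\alpha)$. Now
\[
\Gamma_j(y;\theta)=y-\xi_j+\theta+T\big[H_j(y)-\hat h_j(q_j)\big](\theta).
\]
For each $y$, therefore, $\Gamma_j$ and $\p_\theta\Gamma_j$ converge uniformly in $\theta$. Since $\Gamma_\infty(y;\cdot)$ changes sign at $\Theta_\infty(y)$, we get $\Theta_j(y)\to\Theta_\infty(y)$ and $D_j(y)\to D_\infty(y)$.

Next let $a\ge0$ be continuous with compact support, and put $w_j=a(\Theta_j)/D_j$. By \eqref{twist}, the $w_j$ are uniformly bounded and supported in a common interval. They converge pointwise to $w_\infty$. For $b=b_1$ or $b_2$ we have
\begin{equation}\label{avg}
\int w_j(y)\,b(t_jy;\Theta_j(y))\,\dd y\ \longrightarrow\ \int w_\infty(y)\,b^{\operatorname{sgn}y}(\Theta_\infty(y))\,\dd y .
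\end{equation}
Indeed, by uniform continuity we may replace $w_j$ and $\Theta_j$ by their limits, and then approximate these by step functions. For step functions, \eqref{avg} is the definition of the means.

By \eqref{fan}, $\int a\,n(x_j,t_j)\dd\theta$ lies between the left sides of \eqref{avg} for $b_1$ and $b_2$. By \eqref{fan} for the domain wall, $\int a\,n^\dw\dd\theta$ lies between the two right sides. For small $\varepsilon$ the latter differ by at most $C\varepsilon$, because $\Theta_\infty$ is bi-Lipschitz. Hence $\int a\,[n(x_j,t_j)-n^\dw]\,\dd\theta\to0$.

All states are bounded by $N$, so this convergence extends to all $a\in L^1(N\dd\theta)$, uniformly on compact sets of weights. Equation \eqref{diff} completes the proof.
\end{proof}

\subsection{Free streaming on a ring}

Let $n^0$ be periodic in $y$ with period $L$. The spatial mean $\bar\rho(\theta)$ of $\rho$ is conserved. It defines the state $\bar n=\bar\rho/(1+T\bar\rho)$, whose state density and effective velocity we call $\bar s$ and $\bar v$.

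\begin{theorem}\label{tring}
For every periodic initial state there is a periodic family of states $n^\infty(z;\theta)$, unique up to null sets, such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\int_0^L\dd x\int\dd\theta\,\big|n(x,t;\theta)-n^\infty(x-\bar v(\theta)t;\theta)\big|=0 .
\end{equation}
Its spatial mean is $\bar n$. The map $n^0\mapsto n^\infty$ is a bijection of the set of periodic families of states, modulo null sets. For every observable, $O[n(\cdot,t)]\to O[\bar n]$ in $L^1(0,L)$.
\end{theorem}

\begin{proof}
We have $Q(y+L)=Q(y)+L\bar s$ and $H(y+L)=H(y)+L\bar\rho$. Hence $\hat h(z)-\bar nz$ has period $L\bar s$. Let $\bar h(\theta)$ be its mean, so that $|\bar h|\le CN$. Let $\zeta$ be the regular function solving $\zeta=T(\bar n\zeta+\bar h)$, and define
\begin{equation}\label{prof}
n^\infty(z)=\hat n(\bar sz+\zeta),\qquad R(z)=\hat h(\bar sz+\zeta)-\bar n\,(\bar sz+\zeta)-\bar h .
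\end{equation}
Then $R$ is $L$-periodic with mean zero, $\p_zR=\bar s(n^\infty-\bar n)$, and $|R|\le CN$. In particular $n^\infty$ has mean $\bar n$.

Write $q=\bar s\,(x-\bar vt+\psi)+\zeta$. Since $(1-T\bar n)\big[\bar s(x-\bar vt)\big]=x-\theta t$, equations \eqref{fix} and \eqref{sol} become
\begin{equation}\label{psi}
\bar s\psi=T\big[\bar n\bar s\psi+R(x-\bar vt+\psi)\big],\qquad n(x,t)=n^\infty(x-\bar vt+\psi).
\end{equation}
The bracket has derivative $n^\infty\in[0,N]$ with respect to $\bar s\psi$. So the first equation is a contraction, its solution is periodic in $x$, and
\begin{equation}\label{psiF}
\|\bar s\,\psi(x,t)\|_\infty\le S\,\|F(x,t)\|_\infty,\qquad F(x,t;\theta)=\int T(\theta-\alpha)\,R(x-\bar v(\alpha)t;\alpha)\,\dd\alpha .
\end{equation}
In particular $\psi$ is bounded uniformly in $x$ and $t$, and by \eqref{psi} it is regular. Also $1+\p_x\psi=s/\bar s\in[1/S,S]$.

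The field $F$ involves only free streaming. Expand $R(z;\alpha)=\sum_{k\ne0}R_k(\alpha)e^{\ri kz}$ with $k\in(2\pi/L)\mathbb Z$. The Cauchy-Schwarz and Parseval relations give $\sum_{|k|>K}|R_k|\le CK^{-1/2}N$. By Lemma \ref{lmono}, $\bar v$ is a diffeomorphism, so each mode of $F$ tends to zero by the Riemann-Lebesgue lemma. This is uniform in $\theta$, because the functions $T(\theta-\cdot)$ form a relatively compact set in $L^1(N\dd\alpha)$. Thus $F$ and $\psi$ tend to zero uniformly in $x$ and $\theta$.

If $n^\infty$ is continuous with compact support in $\theta$, then \eqref{scat} follows from \eqref{psi}. The general case follows by $L^1$ approximation, since $1+\p_x\psi\ge1/S$. Uniqueness of $n^\infty$ holds because free streaming preserves the $L^1$ norm.

For $a\in L^1(N\dd\theta)$, approximate $a(n^\infty-\bar n)$ in $L^1$ by a trigonometric polynomial in $z$ without constant term. The Riemann-Lebesgue lemma and \eqref{scat} then give $\int a\,[n(\cdot,t)-\bar n]\,\dd\theta\to0$ in $L^1(0,L)$. Covering the compact set of weights in \eqref{diff} by finitely many small balls extends this to observables.

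Finally, $n^\infty$ determines $\bar n$ and $R$, hence $\psi$ and $n^0$ through \eqref{psi}. So the map is injective. Given any periodic $n^\infty$, let $\bar n$ be its mean and $R$ the mean-zero primitive of $\bar s(n^\infty-\bar n)$. Apply the last part of Proposition \ref{pwp} to $\hat h(z)=\bar nz+R(z/\bar s)$. The resulting solution has the form \eqref{psi} and is periodic. Its mean density is $\bar n\bar s$, since $\rho=\p_x[\hat h(q)]$. By the argument above it satisfies \eqref{scat}. So the map is surjective.
\end{proof}

Inequality \eqref{psiF} explains why no smallness is needed. The nonlinear correction at $(x,t)$ is bounded by the free field at the same point. Earlier times do not enter, so there is no accumulation of echoes.

\subsection{Rates of damping}

For an integer $r\ge1$ let
\[
\|w\|_r=\sum_{j<r}\|w^{(j)}\|_{L^1}+\Var w^{(r-1)} .
\]
Here $\Var$ is the total variation, and $w^{(j)}$ is absolutely continuous for $j<r-1$.

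\begin{theorem}\label{trate}
Let $n^0$ be periodic, and let $t\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $\int_0^L\|(1+\theta^2)^mn^0(y;\cdot)\|_r\,\dd y<\infty$ for every $m$. Then for every observable
\begin{equation}\label{rate}
\sup_x\big|O[n(x,t)]-O[\bar n]\big|+\sup_{x,\theta}|\psi(x,t;\theta)|\le Ct^{-r}.
\end{equation}
\item[(b)] Suppose that $T$ and $n^0(y;\cdot)$ are holomorphic in a strip $|\operatorname{Im}\theta|<\delta$. Suppose that $\theta^2T$, $T$ and all $\theta^mn^0$ are bounded there, uniformly in $y$. Then there is $\gamma>0$ such that, for polynomial $f$, the left side of \eqref{rate} is at most $Ce^{-\gamma t}$.
\item[(c)] Suppose that $N$ is bounded away from zero near $\theta=0$. For each $r$ there are data as in (a) whose particle density satisfies $\liminf_{t\to\infty}t^r\sup_x|O[n(x,t)]-O[\bar n]|>0$.
\end{enumerate}
\end{theorem}

Part (a) with $r=1$ covers zero-entropy states with a bounded number of Fermi points \cite{DDKY}. Part (b) covers locally thermal Lieb-Liniger states whose temperature and chemical potential range over a compact subset of $(0,\infty)\times\R$. Their pseudo-energy $\epsilon$ \cite{YY} is a quadratic polynomial plus a bounded holomorphic function, so $(1+e^\epsilon)^{-1}$ has no poles in a thin strip.

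\begin{proof}
We show that \eqref{fan} is a Riemann sum for the mean state. For $x,y\in[0,L]$ put
\[
\sigma_y(\theta)=\frac{\Gamma(y;\theta)}{t\,\bar s(\theta)}=\bar v(\theta)+\frac1t\Big[\frac{Q(y;\theta)-\zeta(\theta)}{\bar s(\theta)}-x-\psi(x,t;\theta)\Big].
\]
The bracket is regular and $\bar v'\ge1/S$. So for $t\ge t_0$ the derivative $\sigma_y'$ is regular and at least $1/(2S)$. The bounds are trivial for $t<t_0$.

With $\tau=L/t$ we have $\Gamma(y+\ell L;\theta)=t\bar s\,(\sigma_y+\ell\tau)$ for $\ell\in\mathbb Z$. Hence $\Theta(y+\ell L)=\sigma_y^{-1}(-\ell\tau)$, and $D(y+\ell L)$ is the value of $t\bar s\sigma_y'$ at this rapidity. Define $G_y$ by
\[
G_y(\sigma_y(\theta))=\frac{a(\theta)\,\rho^0(y;\theta)}{\bar s(\theta)\,\sigma_y'(\theta)} .
\]
Then $\int G_y\dd\sigma=\int a\rho^0(y)\bar s^{-1}\dd\theta$, and the mean of this over $y$ is $\int a\bar n\,\dd\theta$. Cutting the integral \eqref{fan} into periods gives the exact formula
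\begin{equation}\label{riem}
\int a\,[n(x,t)-\bar n]\,\dd\theta=\frac1L\int_0^L\dd y\,\Big[\tau\sum_{\ell\in\mathbb Z}G_y(\ell\tau)-\int G_y(\sigma)\,\dd\sigma\Big].
\end{equation}
We use it with $a=f^\dr_{[n(x,t)]}g^\dr_{[\bar n]}$, as in \eqref{diff}. The derivatives of this weight are polynomially bounded, uniformly in $x$ and $t$.

(a) By the Euler-Maclaurin formula, the bracket in \eqref{riem} is at most $C\tau^r\Var G_y^{(r-1)}$. Multiplication by a regular function and composition with $\sigma_y^{-1}$ are bounded in the norm $\|\cdot\|_r$. Since $\rho^0=s^0n^0$, it follows that $\Var G_y^{(r-1)}\le C\|(1+\theta^2)^mn^0(y;\cdot)\|_r$ for some $m$. This proves the bound on observables.

The choice $f=T(\theta-\cdot)$, $g=1$ gives $|\p_x\psi|=|s-\bar s|/\bar s\le Ct^{-r}$, uniformly in $\theta$. It remains to bound the mean $\langle\psi\rangle$ over $x$. Put $z=x-\bar vt+\psi$. Because $R$ has mean zero, $\langle R(z)(1+\p_x\psi)\rangle=0$. Averaging \eqref{psi} therefore gives $(1-T\bar n)\langle\bar s\psi\rangle=-T\langle R(z)\,\p_x\psi\rangle$, and so $|\langle\psi\rangle|\le Ct^{-r}$.

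(b) By Poisson summation, the bracket in \eqref{riem} equals
\[
\sum_{k\in(2\pi/L)\mathbb Z\setminus\{0\}}\ \int\frac{a\,\rho^0(y)}{\bar s}\,e^{\ri kt\sigma_y}\,\dd\theta .
\]
Each of $s^0-1$, $\bar s-1$, $\bar s\bar v-\theta$, $Q-y$, $\zeta$, $\bar s\psi$ and $f^\dr-f$ is $T$ applied to a rapidly decaying function. So each is holomorphic in the strip, and is $O((1+|\theta|)^{-1})$ there. In a thinner strip, $\operatorname{Re}\bar s\ge1/2$ and $\sigma_y''$ is bounded. For a small fixed $\eta>0$ we thus have $\pm\operatorname{Im}\sigma_y(\theta\pm\ri\eta)\ge\eta/(4S)$ for real $\theta$. Shifting the contour by $\ri\eta\operatorname{sgn}k$ bounds each term by $Ce^{-|k|t\eta/(4S)}$, and we sum over $k$. The bound on $\psi$ follows as in (a).

(c) By Theorem \ref{tring} we may prescribe the profile. With $k=2\pi/L$, take
\[
n^\infty(z;\theta)=\bar n(\theta)+\mathbf 1_{\theta>0}\,\theta^{r-1}\beta(\theta)\cos kz .
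\]
Here $\bar n$ and $\beta$ are smooth with compact support, $\beta(0)\ne0$, and $0\le n^\infty\le N$. Since $\psi$ is regular, $n^0(y)=n^\infty(y+\psi(y,0))$ satisfies the hypothesis of (a). For $f=g=1$, \eqref{diff} and integration by parts give
\begin{align*}
O[n(x,t)]-O[\bar n]&=\operatorname{Re}\int_0^\infty\theta^{r-1}\beta\,s\,\bar s\;e^{\ri k(x+\psi)}\,e^{-\ri k\bar vt}\,\dd\theta\\
&=\operatorname{Re}\Big[\frac{(r-1)!\,\beta\,s\,\bar s\,e^{\ri k(x+\psi-\bar vt)}}{(\ri k\bar v't)^r}\Big]_{\theta=0}+O(t^{-r-1}).
\end{align*}
We have $s\bar s\ge1$, and the phase takes every value as $x$ goes round the ring. This proves the lower bound.
\end{proof}

\section{Convergence of the iterative method}\label{si}

Fix $t$ and $x_0$. Start from any family of states $n_0(x;\theta)$, and define for $x\ge x_0$
\begin{equation}\label{iter}
q_j(x)=q(x_0,t)+\int_{x_0}^x1^\dr_{[n_j(y)]}\,\dd y,\qquad n_{j+1}(x)=\hat n(q_j(x)).
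\end{equation}
In the setting of \eqref{dsy} we have $q(x_0,t)=Q(x_0)-v^-t$, and \eqref{iter} is exactly the scheme of \cite{DSY}. In general $q(x_0,t)$ is found from \eqref{fix} at the single point $x_0$. Below, $q$ and $n$ denote the exact solution at time $t$.

\begin{theorem}\label{titer}
\begin{enumerate}
\item[(a)] Suppose that $V=\int\Var n^0(\cdot;\theta)\,\dd\theta<\infty$. Then, on $[x_0,x]\times\R$ for every $x$, we have $q_j\to q$ uniformly and $n_j\to n$ in $L^1$.
\item[(b)] Suppose that $n^0$ is Lipschitz in $y$, and that $|n^0-n^-|+|\p_yn^0|\le AN(\theta)/(1+y^2)$ for some state $n^-$ and some $A$. Then
\[
|n_{j+2}(x;\theta)-n(x,t;\theta)|\le N(\theta)\,\frac{C^{j+1}}{j!},
\]
with $C$ independent of $j$, $t$, $x$, $x_0$ and the starting guess.
\end{enumerate}
\end{theorem}

Part (a) includes domain walls, and Fermi seas whose edges have bounded variation. Part (b) agrees with the observation in \cite{DSY} that the precision does not deteriorate with time.

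\begin{proof}
Let $e_j(x)=\sup_{x_0\le y\le x}\|q_j(y)-q(y)\|_\infty$. Both $q_j$ and $q$ have slopes in $[1,S]$. So $e_j$ is Lipschitz with constant $S$, and $e_j(x_0)=0$. From
\[
1^\dr_{[n]}-1^\dr_{[\tilde n]}=(1-Tn)^{-1}T\big[(n-\tilde n)1^\dr_{[\tilde n]}\big]
\]
we obtain, with $\Lambda=S^2T(0)$ and $x_0\le x'\le x$,
\begin{equation}\label{volt}
e_{j+1}(x)\le e_{j+1}(x')+\Lambda I_j,\qquad I_j=\int_{x'}^x\dd y\int\dd\theta\,\big|\hat n(q_j(y))-\hat n(q(y))\big| .
\end{equation}

(a) Define $y_z$ by $q(y_z;\theta)=z$. Let $\mu$ be the image of the variation measure $|\dd_z\hat n|\,\dd\theta$ under $(z,\theta)\mapsto y_z$. Its mass is at most $V$. By Fubini's theorem, $I_j$ is at most the integral against $|\dd_z\hat n|\,\dd\theta$ of the length of
\[
E_z=\{y\in[x',x]:\ z\text{ lies between }q_j(y)\text{ and }q(y)\}.
\]
For $y\in E_z$ we have $|y-y_z|\le|q(y)-z|\le e_j(x)$. So $E_z$ has length at most $2e_j(x)$, and it is empty if $y_z>x+e_j(x)$. If $y_z\le x'$, then any $y>x'$ in $E_z$ satisfies $q_j(y)\le z\le q(x')\le q_j(x')+e_j(x')$. In that case the length is at most $e_j(x')$. Hence
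\begin{equation}\label{Ij}
I_j\le V\,e_j(x')+2\,\mu\big((x',\,x+e_j(x)]\big)\,e_j(x).
\end{equation}

Suppose that $e_j(x')\to0$. Choose $x>x'$ so close to $x'$ that
\[
2\Lambda\,\mu\big((x',\,x+2S(x-x')]\big)\le\tfrac12 .
\]
This is possible because the intervals shrink to the empty set. For large $j$ we have $e_j(x)\le2S(x-x')$. Then \eqref{volt} and \eqref{Ij} give $\limsup e_j(x)\le\frac12\limsup e_j(x)$, so $e_j(x)\to0$.

The set of $x$ with $e_j(x)\to0$ is a closed interval starting at $x_0$, and we have just shown that it has no right endpoint. It is therefore $[x_0,\infty)$. The $L^1$ convergence of $n_j$ follows from \eqref{Ij} with $x'=x_0$.

(b) Since $|y|\le|Q(y)|\le S|y|$ and $\p_yQ\ge1$, we have $|\hat n-n^-|+|\p_z\hat n|\le CN/(1+z^2)$. The slopes of $q_j$ and $q$ are at least one. So the integrals over $y$ of $|\hat n(q_j)-n^-|$ and $|\hat n(q)-n^-|$ are at most $CN$. By \eqref{volt}, $e_j\le B$ for all $j\ge1$, with $B$ independent of $t$, $x$ and $x_0$. The bound on $\p_z\hat n$ then gives, for $j\ge1$,
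\begin{equation}\label{point}
|n_{j+1}-n|(y;\theta)\le\frac{CN(\theta)}{1+q(y,t;\theta)^2}\;e_j(y).
\end{equation}
Hence $e_{j+1}(x)\le\int_{x_0}^x\omega(y)\,e_j(y)\,\dd y$, where $\omega=C\int N(1+q^2)^{-1}\dd\theta$. Using $\p_yq\ge1$ once more,
\[
\int_\R\omega\,\dd y\le\Omega:=\pi C\int N\,\dd\theta\qquad\text{at every time.}
\]
Iterating this Volterra inequality gives $e_{j+1}\le B\,\Omega^j/j!$, and \eqref{point} completes the proof.
\end{proof}

\section{Conclusion}\label{sc}

We have determined the large-time solution of the integral equations of GHD for the repulsive Lieb-Liniger gas, and for all models with a non-negative, single-peaked kernel satisfying the assumptions of Section \ref{so}. Any two points of a solution are related through a homogeneous state, so the characteristics inherit the monotonicity of the effective velocity. The local state is then a weighted spatial average of the initial state. On the line this average selects the domain-wall solution. On a ring it is a Riemann sum of mesh $L/t$, whose error gives the rate of Landau damping. We have also shown that the original iterative method converges, and that for localized Lipschitz data the number of steps needed for a given accuracy is bounded uniformly in time.

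These results concern the Euler-scale equation without external forces. They do not address diffusive corrections, which may matter at very late times for a system of fixed size. It would be interesting to treat models with several species, where effective velocities have critical points and one expects slower decay. Relaxation in a confining potential also remains open, since the coordinate $q$ no longer linearizes the dynamics there.

\appendix

\section{Existence and uniqueness}\label{sa}

We prove Proposition \ref{pwp} by the height-function method of \cite{HD1,HD2}.

Let $0\le\p_z\hat h\le N$ and $|\hat h(0)|\le CN$. In terms of $w=q+\theta t$, equation \eqref{fix} reads $w=x+T\hat h(w-\theta t)$. The right side maps bounded functions to bounded functions, with Lipschitz constant $\kappa$. So there is exactly one solution. When $\hat h$ is built from $n^0$, the function $Q(x)$ solves the equation at $t=0$.

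Lemma \ref{lchord} uses only \eqref{fix}. It shows that, for each $\theta$, $q$ is Lipschitz in $(x,t)$ with slope in $x$ between $1$ and $S$. Preimages of null sets under $x\mapsto q$ are therefore null. So the chain rule applies to $h=\hat h(q)$ and gives $\dd h=n\,\dd q$ almost everywhere, with $n=\hat n(q)$. Its $x$ component holds at each fixed $t$. Differentiating \eqref{fix} yields
\[
\p_xq=1+T(n\,\p_xq),\qquad\p_tq=-\theta+T(n\,\p_tq),
\]
that is, $\p_xq=s$ and $\p_tq=-sv$. Hence $\dd h=\rho\,\dd x-v\rho\,\dd t$, which is \eqref{ghd}. The initial condition holds because $h$ is continuous and $h(x,0)=H(x)$.

Conversely, let $n$ be any solution. For almost every $\theta$, the bounded closed form $\rho\,\dd x-v\rho\,\dd t$ has a Lipschitz primitive $h$ with $h(x,0)=H(x)$. Put $q=x-\theta t+Th$. By \eqref{sv}, $\dd q=s\,\dd x-sv\,\dd t$, and so $\dd h=n\,\dd q$. The map $(x,t)\mapsto(q,t)$ is bi-Lipschitz, and in the new variables $h$ has zero time derivative. Therefore $h=\hat h(q)$, and $q$ solves \eqref{fix}. This determines $h$, hence $\rho=\p_xh$ and $n=\rho/(1+T\rho)$. \qed

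\end{document}
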